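\documentclass[letterpaper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\opt}{opt}
\newcommand*{\rowPack}{\mathtt{rowPack}}
\newcommand*{\twoPack}{\mathtt{skewed2Pack}}
\newcommand*{\plankPack}{\mathtt{plankPack}}

\title{Short Proofs for\\Geometric Bin Packing with Skewed Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
\emph{Two-dimensional Bin Packing (2BP)} asks us to place given rectangles,
axis-aligned and without overlap, into as few unit squares as possible.
Bansal and Khan [SODA'14] conjectured that requiring the packing to be separable by
guillotine cuts raises the optimum by an asymptotic factor of at most $4/3$.
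Khan and Sharma [APPROX'21] confirmed this for \emph{skewed} instances:
if every rectangle has a side of length at most $\delta$, they find a 4-stage packing
into $(4/3+O(\delta+\eps))\opt+O(1/\eps^2)$ bins.
Their proof uses linear grouping, a linear program, a packing of sliced items,
and a repair step that removes the slicing.
We give a short proof that uses none of these and yields a stronger statement.
For every $\delta\le 1/2$, the classical next-fit and first-fit heuristics produce a
\emph{2-stage} packing into fewer than $\frac43(1+4\delta)\opt+7$ bins
in $O(n\log n)$ time.
Separately, we give a short proof of their second result, the APTAS for skewed instances.
\end{abstract}

\section{Introduction}

An instance of Two-dimensional Bin Packing (2BP) is a set $I$ of $n$ rectangles, called
items, where item $i$ has width $w(i)\in(0,1]$ and height $h(i)\in(0,1]$.
The items must be placed into unit square bins, without rotation and without overlap,
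and $\opt(I)$ denotes the least number of bins that suffices.
Algorithms are compared by their asymptotic approximation ratio, that is, by their
worst-case ratio as $\opt(I)\to\infty$. An asymptotic polynomial-time approximation scheme
(APTAS) achieves ratio $1+\eps$ for every fixed $\eps>0$.
Unless $\mathrm{P}=\mathrm{NP}$, there is no APTAS for 2BP~\cite{BCKS}.
Bansal and Khan~\cite{BK} achieve the ratio $1+\ln 1.5<1.406$.

Cutting machines often make only \emph{guillotine cuts}, which run from one side of a piece
to the opposite side. A packing is \emph{guillotinable} if such cuts can separate all items.
It is a \emph{$k$-stage packing}~\cite{GG} if, in every bin, $k$ rounds of parallel cuts
in alternating directions separate the items, after which waste is trimmed off.
As in~\cite{KS}, the direction of the first round may depend on the bin.
(Prescribing it costs at most one more stage.)

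Let $\opt_g(I)$ be the optimum over guillotinable packings. The \emph{Asymptotic Price of
Guillotinability} (APoG) is the infimum of all $\rho$ such that
$\opt_g(I)\le\rho\opt(I)+O(1)$. It lies between $4/3$ and
$T_\infty\approx1.691$~\cite{Cap}, and was conjectured in~\cite{BK} to equal $4/3$.
Since $\opt_g$ has an APTAS~\cite{BLS}, the conjecture would give ratio $4/3+\eps$ for 2BP.
To our knowledge it is still open.

An item $i$ is \emph{$\delta$-skewed} if $\min(w(i),h(i))\le\delta$.
Khan and Sharma~\cite{KS} settled the conjecture for such items as $\delta\to0$.
Their main theorem~\cite[Theorem~1]{KS} says that for $\delta\in(0,1/2]$ and
$\eps\in(0,1)$, a set $I$ of $\delta$-skewed items has a 4-stage packing into at most
\begin{equation}\label{eq:ks}
\tfrac43(1+8\delta)(1+7\eps)\opt(I)+8/\eps^2+30
\end{equation}
bins, which can be found in time $O((1/\eps)^{O(1/\eps)}+n\log n)$.
They also gave an APTAS for 2BP when $\delta$ is small enough in terms of $\eps$.

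\subsection{Related Works}

The closest work is~\cite{KS}, and we know of no later proof of either of its results.
From it we take the overall shape of a bin: items of one orientation fill more than half
of the bin, and items of the other orientation half-fill the strip that remains.
This is where the density $3/4$ comes from.

Grouping rectangles into shelves and passing the shelves to a one-dimensional algorithm
is an old idea. Caprara~\cite{Cap} used it for 2BP. Han, Iwama, Ye and Zhang~\cite{HIYZ}
used it for strip packing, with next-fit followed by first-fit decreasing,
just as in our Section~\ref{sec:one}. Their analysis relies on the approximation scheme of
Kenyon and R\'emila~\cite{KR}. Ours uses weighting functions, which go back to
Johnson~\cite{Joh73} and were developed for rectangles by Fekete and Schepers~\cite{FS}
and Caprara~\cite{Cap}.

Skewed items have also been studied in strip packing~\cite{Gal}.
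Among recent results, Dell'Arriva, de~Oliveira Silva and Miyazawa~\cite{DSM} give an APTAS
for packing certain classes of polygons, and Gajjala, Raman and Ray~\cite{GRR} show that
the number of items that guillotine cuts can save from an $n$-item packing is
$\Theta(n/\log^* n)$ in the worst case.

\subsection{Our Contributions}

Our main contribution is an elementary proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1/2]$ and let $I$ be a set of $n$ items, each $\delta$-skewed.
In $O(n\log n)$ time, the algorithm $\twoPack$ finds a 2-stage packing of $I$
into fewer than
\[ \frac{4}{(1-\delta)(3-2\delta)}\opt(I)+7\;\le\;\frac43(1+4\delta)\opt(I)+7 \]
bins.
\end{theorem}

This implies the main theorem of~\cite{KS} for all $\delta$ and $\eps$. It improves both
terms of~\eqref{eq:ks}, the number of stages, and the running time.

The algorithm packs the wide items and the tall items separately. It then empties some
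of the bins and moves their contents into the gaps of bins of the other kind.
Three observations keep the proof short.
\begin{itemize}
\item The two separate packings only have to be within a factor $4/3$ of optimal.
  First-fit decreasing achieves this, so we need no rounding and no linear program.
\item The gaps only have to be half full. Next-fit achieves this with whole items,
  so nothing is sliced or discarded, and two stages suffice.
\item One inequality and a change of sign show which bins to keep.
  This replaces the bin-by-bin balancing argument of~\cite{KS}.
\end{itemize}

We also reprove the second result of~\cite{KS}. There, a packing is discretized level by
level and then divided into compartments. We replace both steps by sampling the packing
along a random grid of lines.

\begin{theorem}\label{thm:aptas}
Let $\eps\in(0,1/2]$ with $1/\eps\in\mathbb{Z}$. There are constants $\delta\in(0,\eps)$
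and $c$ such that the algorithm $\plankPack_\eps$ packs every set $I$ of $\delta$-skewed
items into at most $(1+14\eps)\opt(I)+c$ bins. For fixed $\eps$ it takes
$O(n\log n)$ time.
\end{theorem}

Sections~\ref{sec:prelim} and~\ref{sec:two} contain the whole proof of
Theorem~\ref{thm:main}. Section~\ref{sec:aptas} proves Theorem~\ref{thm:aptas}.
Appendix~\ref{sec:lb} shows that the constant $4/3$ is best possible.

\section{Preliminaries}\label{sec:prelim}

We write $[n]:=\{1,\dots,n\}$ and $x^+:=\max(x,0)$. The total area of a set $X$ of items is
$a(X)$, so $a(X)\le\opt(X)$. A packed item occupies a half-open rectangle
$[x,x+w(i))\times[y,y+h(i))$. Every algorithm and lemma below has a \emph{transposed}
version, in which the two axes are exchanged. Running times count arithmetic operations
and comparisons.

\medskip\noindent\textbf{Next-Fit Decreasing Height (NFDH):}
This algorithm~\cite{CGJT} takes the items in non-increasing order of height and puts them
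side by side on a \emph{shelf} of width 1. When an item does not fit, it starts a new shelf.
Denote the shelves by $S_1,\dots,S_t$, and let $h_k$ be the height of the first item of
$S_k$, which is also the height of that shelf. Every item of $S_k$ has height at least
$h_{k+1}$. To fill a list of regions, NFDH stacks the shelves in the first region until one
is rejected, offers that shelf to the second region, and so on.
The next two lemmas are variants of the standard analysis.

\begin{lemma}\label{lem:rows}
Suppose that all items of $X$ have width at most $\delta$, and let $f:[0,1]\to[0,1]$ be
non-decreasing. Then the shelves that NFDH forms from $X$ satisfy
\[ \sum_{k=1}^t f(h_k)\le 1+\frac{1}{1-\delta}\sum_{i\in X}w(i)f(h(i)). \]
\end{lemma}
\begin{proof}
For $k<t$, the items of $S_k$ have total width more than $1-\delta$. Hence
$(1-\delta)f(h_{k+1})\le\sum_{i\in S_k}w(i)f(h(i))$. Sum over $k$ and use $f(h_1)\le1$.
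\end{proof}

\begin{lemma}\label{lem:gaps}
Suppose that all items of $X$ have height at most $\delta$. If
$2a(X)\le\sum_r(g_r-\delta)^+$, then NFDH packs $X$ into regions of width 1 and heights
$g_1,g_2,\dots$.
\end{lemma}
\begin{proof}
Let $X\ne\emptyset$. The items of $S_k$ and the first item of $S_{k+1}$ have total width
more than 1, so their area exceeds $h_{k+1}$. No item is counted for more than two values
of $k$, so $h_2+\dots+h_t<2a(X)$.

Suppose that NFDH runs out of regions. If region $r$ was offered $S_u,\dots,S_v$ and
rejected $S_v$, then $h_u+\dots+h_v>g_r$, and so $h_{u+1}+\dots+h_v\ge(g_r-\delta)^+$.
The next region starts with $S_v$, so these sums have disjoint index ranges. Thus
$\sum_r(g_r-\delta)^+\le h_2+\dots+h_t<2a(X)$, a contradiction.
\end{proof}

\noindent\textbf{Weighting Functions:}
We call $f:[0,1]\to[0,1]$ a \emph{weighting function} if it is non-decreasing and
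$\sum_kx_k\le1$ implies $\sum_kf(x_k)\le1$. Such functions give a well-known lower
bound~\cite{FS}.

\begin{lemma}\label{lem:weight}
If $f$ is a weighting function, then $\sum_{i\in X}w(i)f(h(i))\le\opt(X)$.
\end{lemma}
\begin{proof}
The items that meet a vertical line in a bin have total height at most 1, so their values
$f(h(i))$ sum to at most 1. Integrate over the position of the line, and sum over the bins
of an optimal packing.
\end{proof}

\section{Two-Stage Packing of Skewed Rectangles}\label{sec:two}

\subsection{Packing Items of One Orientation}\label{sec:one}

First-Fit Decreasing (FFD) packs numbers from $(0,1]$, called sizes, into bins of
capacity~1. It takes them in non-increasing order and puts each into the first bin that has
room. It runs in $O(n\log n)$ time~\cite{Joh74}. The \emph{load} of a bin is the sum of its
sizes. We need to compare FFD with a weighting function, rather than with the
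one-dimensional optimum.

\begin{lemma}\label{lem:ffd}
Suppose that FFD packs $c_1,\dots,c_t$ into $q$ bins. Then at most one bin has load at most
$1/2$, and $q\le\frac43\sum_kf(c_k)+1$ for some weighting function $f$.
\end{lemma}
\begin{proof}
Any two bins have total load more than 1, because the first size in the later bin did not
fit into the earlier one. This gives the first claim.

Let $s$ be the size that opened the last bin. At that moment, each of the other $q-1$ bins
had load more than $1-s$ and held only sizes that are at least $s$. It suffices to find $f$
that gives each of these bins weight at least $3/4$. If $s\le1/4$, take $f(x)=x$.
If $s>1/4$, let $f(x):=0$ for $x<s$, and for $x\ge s$ let
\[ f(x):=\begin{cases}
1/4&\text{if }x\le(1-s)/2,\\
1/2&\text{if }(1-s)/2<x\le1-s,\\
3/4&\text{if }x>1-s.\end{cases} \]
Each of the $q-1$ bins held a single size above $1-s$, or two sizes of which one exceeds
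$(1-s)/2$, or at least three sizes. In each case its weight is at least $3/4$.

To see that $f$ is a weighting function, take sizes that are at least $s$ and sum to at
most~1. There are at most three of them. One size weighs at most $3/4$. If there are two,
each is at most $1-s$, so they weigh at most $\frac12+\frac12$. If there are three, any two
sum to at most $1-s$, so they weigh at most $\frac12+\frac14+\frac14$.
\end{proof}

Let $H$ be a set of items of width at most $\delta$. The algorithm $\rowPack(H)$ forms
shelves by NFDH, assigns the shelves to bins by running FFD on their heights, and stacks
them at the bottoms of their bins. Write $\ell(B)$ for the load of a bin $B$. The items in
$B$ have area at most $\ell(B)$. Above them lies an empty region of width 1 and height
$1-\ell(B)$, which we call the \emph{gap} of $B$.

\begin{lemma}\label{lem:rowpack}
$\rowPack(H)$ uses at most $\frac{4}{3(1-\delta)}\opt(H)+\frac73$ bins. Their total load is
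at most $\frac{a(H)}{1-\delta}+1$, and at most one of them has load at most $1/2$.
\end{lemma}
\begin{proof}
Let $f$ be the function that Lemma~\ref{lem:ffd} gives for the shelf heights.
By Lemmas~\ref{lem:rows} and~\ref{lem:weight}, $\sum_kf(h_k)\le1+\opt(H)/(1-\delta)$,
which bounds the number of bins. The bound on the total load is Lemma~\ref{lem:rows} for the
identity function. The last claim is part of Lemma~\ref{lem:ffd}.
\end{proof}

\subsection{The \texorpdfstring{$\twoPack$}{skewed2Pack} Algorithm}

The algorithm has three steps.

\medskip\noindent\textbf{A. Packing Each Orientation Separately.}
Let $W:=\{i\in I:h(i)\le\delta\}$ and $H:=I\setminus W$. Items of $H$ have width at most
$\delta$. Pack $H$ by $\rowPack$ into bins $Q_1,\dots,Q_q$. Pack $W$ by the transposed
algorithm into bins $P_1,\dots,P_p$, whose gaps have height 1.
Let $L$ be the total load of all $p+q$ bins.

\medskip\noindent\textbf{B. Choosing the Bins to Keep.}
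Let $g(B):=(1-\ell(B)-\delta)^+$. For $0\le j\le p$ and $0\le k\le q$, define
\[ U(j,k):=\sum_{r\le k}g(Q_r)-2\sum_{r>j}\ell(P_r),\qquad
   V(j,k):=\sum_{r\le j}g(P_r)-2\sum_{r>k}\ell(Q_r). \]
Both are non-decreasing in $j$ and in $k$. Call $(j,k)$ \emph{feasible} if $U(j,k)\ge0$ and
$V(j,k)\ge0$. For example, $(p,q)$ is feasible. Choose a feasible pair with the least sum
$j+k$, and keep the bins $P_1,\dots,P_j$ and $Q_1,\dots,Q_k$.

\medskip\noindent\textbf{C. Filling the Gaps.}
Empty the bins $P_{j+1},\dots,P_p$ and pack their items by NFDH into the gaps of
$Q_1,\dots,Q_k$ (see Figure~\ref{fig:bin}). This succeeds by Lemma~\ref{lem:gaps}, since
$U(j,k)\ge0$. Likewise, since $V(j,k)\ge0$, transposed NFDH packs the items of
$Q_{k+1},\dots,Q_q$ into the gaps of $P_1,\dots,P_j$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=0.04cm,y=0.04cm]
\foreach \xx/\ww/\hh in {0/7/42,7/5/42,12/8/41,20/6/41,26/8/40,34/4/40,38/7/40,
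  45/8/39,53/5/39,58/7/39,65/6/38,71/8/38,79/7/38,86/5/37,91/6/37}
  {\draw[fill=black!10,very thin] (\xx,0) rectangle +(\ww,\hh);}
\foreach \xx/\ww/\hh in {0/6/30,6/8/30,14/5/29,19/7/29,26/8/29,34/6/28,40/4/28,
  44/8/28,52/7/27,59/5/27,64/8/27,72/6/27,78/7/26,85/5/26,90/8/26}
  {\draw[fill=black!10,very thin] (\xx,42) rectangle +(\ww,\hh);}
\foreach \xx/\yy/\ww/\hh in {0/72/55/8,55/72/30/7.5,0/80/70/7,0/87/40/6,
  40/87/52/5.5,0/93/62/5}
  {\draw[fill=black!35,very thin] (\xx,\yy) rectangle +(\ww,\hh);}
\foreach \yy in {42,72,80,87,93} {\draw[dashed] (-4,\yy) -- (104,\yy);}
\draw[thick] (0,0) rectangle (100,100);
\draw[<->] (110,0) -- node[right] {load $\ell(Q_r)$} (110,72);
\draw[<->] (110,72) -- node[right] {gap} (110,100);
\end{tikzpicture}
\caption{A bin $Q_r$ in the output. The light items come from $H$ and were placed in Step~A.
The dark items come from $W$ and were placed in Step~C. The first-stage cuts are dashed.}
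\label{fig:bin}
\end{figure}

It remains to show that few bins are kept.

\begin{lemma}\label{lem:keep}
If $m$ is an integer with $m\ge\max\bigl(p,\,q,\,\frac{4L+2}{3-2\delta}\bigr)$, then some
feasible pair has sum at most $m+1$.
\end{lemma}
\begin{proof}
We may assume $p+q>m$. Consider the pairs $(j,m-j)$ with $m-q\le j\le p$. Each keeps $m$
bins. Every bin has $g(B)+2\ell(B)\ge1-\delta+\ell(B)$, and all but at most two bins have
$\ell(B)>1/2$. Therefore, at each of these pairs,
\begin{equation}\label{eq:sum}
U+V=\sum_{B\text{ kept}}\bigl(g(B)+2\ell(B)\bigr)-2L
\;\ge\; m(1-\delta)+\frac{m-2}{2}-2L\;\ge\;0.
\end{equation}
Since $V(m-q,q)\ge0$, there is a largest $j$ in this range with $V(j,m-j)\ge0$.
If $j=p$, then also $U(j,m-j)\ge0$, and we are done. Otherwise $V(j+1,m-j-1)<0$, so
$U(j+1,m-j-1)>0$ by~\eqref{eq:sum}. By monotonicity, $(j+1,m-j)$ is feasible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
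Each output bin consists of parallel end-to-end shelves, and each shelf holds a single line
of items. So the packing has 2 stages. Steps~A and~C take $O(n\log n)$ time. So does Step~B,
using prefix sums and a binary search over $k$ for each $j$.

Let $\rho:=\frac{4}{(1-\delta)(3-2\delta)}$. By Lemma~\ref{lem:rowpack},
$\max(p,q)\le\rho\opt(I)+\frac73$ and $L\le\frac{\opt(I)}{1-\delta}+2$. The latter gives
$\frac{4L+2}{3-2\delta}\le\rho\opt(I)+5$. Hence Lemma~\ref{lem:keep} applies with
$m=\lceil\rho\opt(I)\rceil+5$, and we use at most $m+1<\rho\opt(I)+7$ bins. Finally,
$\rho\le\frac43(1+4\delta)$, because
$(1+4\delta)(1-\delta)(3-2\delta)=3+\delta(1-2\delta)(7-4\delta)\ge3$.
\end{proof}

\section{Near-Optimal Bin Packing of Skewed Rectangles}\label{sec:aptas}

We now prove Theorem~\ref{thm:aptas}. The algorithm $\plankPack_\eps$ works as follows.
\begin{enumerate}
\item Bundle the wide and tall items into \emph{planks} of constantly many types.
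\item Pack the planks with a linear program of constant size.
\item Add the remaining items by NFDH.
\end{enumerate}
These steps use standard tools, notably linear grouping~\cite{VL,KR}. The work lies in
showing that the planks need few bins, which we do in Section~\ref{sec:struct}.

\subsection{Classifying and Bundling Items}

For $\lambda\in(0,\eps]$ with $1/\lambda\in\mathbb{Z}$, let
\[ K:=\frac1{\eps\lambda},\qquad M:=(K+1)^{1/\lambda},\qquad N:=2K^2M,\qquad
   \mu(\lambda):=\frac{\eps\lambda^2}{18N^2}. \]
Put $\lambda_0:=\eps$, $\lambda_{t+1}:=\mu(\lambda_t)$ and $\delta:=\lambda_{1/\eps}$.
For some $0\le t<1/\eps$, the items whose longer side lies in $(\lambda_{t+1},\lambda_t]$
have total area at most $\eps a(I)$. Call these items \emph{medium}, and fix
$\lambda:=\lambda_t$ and $\mu:=\lambda_{t+1}\ge\delta$. Every other item is \emph{small}
(both sides at most $\mu$), \emph{wide} ($w(i)>\lambda$ and $h(i)\le\delta$), or
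\emph{tall} ($h(i)>\lambda$ and $w(i)\le\delta$). In this section, $W$ and $H$ denote the
sets of wide and tall items.

Stack the items of $W$ with the widest at the bottom and widths non-increasing upwards.
Divide the stack into $K$ \emph{sections} of equal height $s_W$, where section $j$ is the
range $[(j-1)s_W,js_W)$. Let $w_j$ be the width of the stack at height $(j-1)s_W$.
Throughout section $j$ the width is at most $w_j$, and at least $w_{j+1}$ if $j<K$.
We have $\lambda Ks_W\le a(W)$ and $s_W\sum_{j\ge2}w_j\le a(W)$, so
\begin{equation}\label{eq:group}
s_W\le\eps a(W),\qquad s_W\sum_{j=1}^Kw_j\le(1+\eps)a(W).
\end{equation}

A \emph{wide plank of type $j$} is a rectangle of width $w_j$ and height $1/N$.
Since $\frac1{(1+\eps)N}+\delta\le\frac1N$, it can hold all items whose bottom edges lie in
a given subinterval of section $j$ of length $\frac1{(1+\eps)N}$. Thus
$\lceil(1+\eps)Ns_W\rceil$ planks of each type hold all of $W$.
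Define $s_H$ and the $K$ types of \emph{tall planks} by transposition.
(If $W$ or $H$ is empty, omit its planks.)

A \emph{configuration} is a multiset of planks that fits into one bin. Each plank has area
more than $\lambda/N$, so a configuration has fewer than $N/\lambda$ planks. We can therefore
list all configurations in constant time, by trying every choice of relative position
(left, right, above, below) for every pair of planks. Let $C_\tau$ be the number of planks
of type $\tau$ in configuration $C$. Put $s_\tau:=s_W$ for wide types and $s_\tau:=s_H$ for
tall types, and consider the linear program
\begin{equation}\label{eq:lp}
\min\sum_Cx_C\quad\text{subject to}\quad
\sum_CC_\tau x_C\ge(1+\eps)Ns_\tau\ \text{ for all types }\tau,\qquad x\ge0.
\end{equation}

\subsection{Structural Theorem}\label{sec:struct}

The proof below uses a randomly shifted grid, in the tradition of~\cite{HM}. Giving up thin
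strips next to sums of widths is adapted from the strip removal of~\cite{KS}; see
also~\cite{BCJPS} for an earlier structure theorem that avoids enlarging the bin.
Recovering coordinates from chains is a standard device in rectangle packing
(cf.~\cite{FS}).

\begin{theorem}\label{thm:struct}
The optimal value of~\eqref{eq:lp} is at most $(1+\eps)^2(1+3\eps)\opt(I)$.
\end{theorem}
\begin{proof}
Let $\gamma:=1/(KM)$. Let $Z_x$ be the union of the intervals $[\sigma,\sigma+\gamma]$,
where $\sigma$ ranges over all sums of at most $1/\lambda$ of the numbers $w_j$. Repetitions
and the empty sum are allowed. There are at most $M$ such sums, so $Z_x$ has measure at most
$M\gamma=\eps\lambda$. Define $Z_y$ in the same way from the heights of the tall planks.

\smallskip\noindent\textbf{Sampling.}
Take an optimal packing of $I$. Let $d:=(1+\eps)/N$ and choose $u\in[0,d)$ uniformly at
random. In every bin, draw the horizontal and vertical lines with coordinates in
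$u+d\mathbb{Z}$. A set of coordinates of measure $z$ contains $z/d$ lines in expectation.

A wide item meets at most one horizontal line, since $\delta<d$. If it meets one, the line
marks a level in the item, and hence a height in the stack of $W$. Suppose that this height
is in section $j$. Then the item \emph{yields} a wide plank of type $j+1$, or of type 1 if
$j=K$. The plank is \emph{exceptional} if $j=K$ or if the coordinate of the line is in $Z_y$.
Otherwise it is \emph{regular}, and then it is no wider than the item. Tall items yield tall
planks in the same way, using the vertical lines and $Z_x$.

In expectation we get $s_\tau/d$ planks of each type $\tau$. A horizontal line in a bin
meets fewer than $1/\lambda$ wide items, and a vertical line meets fewer than $1/\lambda$
tall items. By~\eqref{eq:group}, the expected number of exceptional planks is therefore at
most
\[ \bigl(s_W+s_H+2\eps\opt(I)\bigr)/d\le3\eps N\opt(I). \]

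\noindent\textbf{The regular planks of a bin form a configuration.}
Consider only the items of this bin that yield regular planks. Write $i\prec i'$ if $i$ lies
entirely to the left of $i'$. We claim that along every $\prec$-chain, the planks have total
width at most 1. Given the claim, place the plank of $i$ at the $x$-coordinate equal to the
largest total plank width of a chain of predecessors of $i$. Choose $y$-coordinates by the
transposed rule. The planks then lie inside the bin. Any two items are separated
horizontally or vertically, and their planks are separated in the same way.

To prove the claim, fix a chain and shrink each of its wide items to the width of its plank.
Let $\omega\le1$ be the total width of these items, and let the chain have $k$ tall items.
We must show $k\le N(1-\omega)$, so assume $k\ge1$. Pick a tall item of the chain. Let $x$
be the coordinate of its vertical line, and let $\sigma$ be the total width of the wide
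items before it in the chain. Then $\sigma\le x\le\sigma+(1-\omega)$. Since $x\notin Z_x$,
it follows that $1-\omega>\gamma$.

The chain has fewer than $1/\lambda$ wide items. Removing their projections from $[0,1)$
leaves at most $1/\lambda$ intervals, of total length $1-\omega$. These intervals contain
the $k$ distinct lines of the tall items. As $1/\lambda=\eps N\gamma/2$, we get
\[ k\le\frac{1-\omega}{d}+\frac1\lambda
   \le\frac{N(1-\omega)}{1+\eps}+\frac{\eps N(1-\omega)}{2}\le N(1-\omega). \]

\noindent\textbf{Averaging.}
For each bin, give weight 1 to the configuration formed by its regular planks. For each
exceptional plank, give weight $1/N$ to the configuration formed by $N$ copies of it. The
expected weights sum to at most $(1+3\eps)\opt(I)$, and they cover each type $\tau$ exactly
$s_\tau/d=Ns_\tau/(1+\eps)$ times. Multiplying them by $(1+\eps)^2$ gives a solution
of~\eqref{eq:lp}.
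\end{proof}

\subsection{Packing Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:aptas}]
Compute a basic optimal solution of~\eqref{eq:lp}, and round up its at most $2K$ non-zero
entries. Delete surplus planks so that $\lceil(1+\eps)Ns_\tau\rceil$ planks of each type
$\tau$ remain, and fill them with $W\cup H$. By Theorem~\ref{thm:struct}, this takes at most
\begin{equation}\label{eq:bins}
(1+\eps)^2(1+3\eps)\opt(I)+2K\le(1+10\eps)\opt(I)+2K
\end{equation}
bins. By~\eqref{eq:group} and $2K\le N$, the planks have total area at most
$(1+\eps)^2a(W\cup H)+1$.

Next, extend the edges of the planks to cut each bin into at most
$(2N/\lambda+1)^2\le9N^2/\lambda^2$ cells. Sort the small items by non-increasing height.
Fill the empty cells one at a time by NFDH, with shelves as wide as the cell, skipping cells
that have a side shorter than $\mu$. If items remain, continue with new bins, each treated
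as one cell. Suppose that a cell of width $b$ and height $b'$ rejects its $v$th shelf. Then
its earlier shelves hold items of area at least
\[ (b-\mu)(h_2+\dots+h_v)\ge(b-\mu)(b'-\mu)\ge bb'-2\mu. \]
A skipped cell has area less than $\mu$. So if we open a new bin, then in every bin but the
last, the planks and small items leave an area of at most $18N^2\mu/\lambda^2=\eps$
uncovered. In that case the number of bins is at most
\[ 1+\frac{(1+\eps)^2a(I)+1}{1-\eps}\le(1+\eps)^2(1+2\eps)\opt(I)+3, \]
so the bound~\eqref{eq:bins} still holds.

Finally, apply Lemma~\ref{lem:gaps} and its transpose, with empty bins as the regions, to
pack the medium items into at most $4\eps a(I)+2$ further bins. The total is at most
$(1+14\eps)\opt(I)+2K+2$, where $K\le1/(\eps\delta)$. For fixed $\eps$, the linear program
has constant size, and everything other than sorting takes linear time.
\end{proof}

\appendix

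\section{Tightness of the Bound on APoG}\label{sec:lb}

The instance below and the bound it gives are from~\cite{KS}. We verify the bound by a
direct induction.

\begin{theorem}\label{thm:lb}
For every $\delta>0$, the APoG of $\delta$-skewed instances is at least $4/3$.
\end{theorem}
\begin{proof}
Let $\alpha\in(1/2,1)$, and let $k$ and $m$ be positive integers with
$(1-\alpha)/k\le\delta$. Let $I$ consist of $2mk$ items of width $\alpha$ and height
$(1-\alpha)/k$, together with their $2mk$ transposes. Any $k$ equal items form a block with
sides $\alpha$ and $1-\alpha$. Two blocks of each kind fit into a bin as a pinwheel, so
$\opt(I)\le m$.

We claim that a guillotinable packing of such items in an $x\times y$ region, with
$x,y\le1$, leaves an area of at least $(x-\alpha)^+(y-\alpha)^+$ empty. We use induction on
the number of items. If there is at most one, it covers at most
$\min(x,\alpha)\min(y,\alpha)$, and the claim holds. Otherwise some cut has items on both
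sides. Say it is vertical and gives parts of widths $x_1$ and $x_2\le1/2$. The second part
contains only items of height $\alpha$, and a vertical line meets at most one of them. So
this part has empty area at least $x_2(y-\alpha)^+$. By induction, the first part has empty
area at least $(x_1-\alpha)^+(y-\alpha)^+$. Adding the two bounds proves the claim.

Thus a guillotinable bin holds area at most $1-(1-\alpha)^2=\alpha(2-\alpha)$. Since
$a(I)=4m\alpha(1-\alpha)$, we get $\opt_g(I)\ge\frac{4(1-\alpha)}{2-\alpha}\,m$. Let
$m\to\infty$ and then $\alpha\to1/2$.
\end{proof}

As observed in~\cite{KS}, both bounds on APoG carry over to the version with rotations by
90 degrees. The proof of Theorem~\ref{thm:lb} is unchanged. For the upper bound, apply
Theorem~\ref{thm:main} to the items as they are oriented in an optimal packing.

\end{document}
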